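# Quasiminimality without analytic continuation: exponentiation modulo $q^{\mathbb Z}$ and the Tate uniformization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wilkie proved quasiminimality for analytic expansions of $\mathbb C$ assuming an analytic continuation property. We show that this property fails for the exponential function. By a different method we prove, unconditionally, that the complex field is quasiminimal when expanded by the relation $y\in 2^{\mathbb Z}e^x$, or by the Tate uniformization of an elliptic curve without complex multiplication.

## 1. Introduction

A structure on $\mathbb C$ is *quasiminimal* if every subset of $\mathbb C$ that is first-order definable with parameters is countable or cocountable. It is *$L_{\infty\omega}$-quasiminimal* if the same holds for $L_{\infty\omega}$-formulas with countably many parameters. Zilber conjectured that $\mathbb C_{\exp}$ is quasiminimal.

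### Previous results

Wilkie [W, Theorems 1–3] proved that if a countable-language o-minimal structure $\widetilde{\mathbb R}$ has his *analytic continuation property* (ACP), then the expansion of $\mathbb C$ by all closed locally definable complex manifolds is $L_{\infty\omega}$-quasiminimal. He reduced ACP, and hence Zilber's conjecture, to a property WACP of exponential polynomials. Bays and Kirby [BK] reduced the conjecture to exponential-algebraic closedness.

The best unconditional results known to us are these.

- Kirby [K3] proved quasiminimality for *blurred exponentiation* $\Gamma_H=\{(x,y):y\in He^x\}$ with $H=\exp(\mathbb Q+2\pi i\mathbb Q)$. His method needs $H$ to be divisible and dense in $\mathbb C^\times$.
- Eterović and Vermeulen [EV] treated the $p$-adic Tate uniformization, again blurred by a dense set.
- Gallinaro and Kirby [GK] proved quasiminimality for the multivalued complex powers.
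- Quasiminimality holds for specially constructed Liouville functions (Koiran, Wilkie, Zilber, Dmitrieva; see [W, Dem]). Dembner [Dem] showed that it fails for some entire function of one variable.

### New results

The first theorem removes both density and divisibility.

**Theorem A.** *Let $H\le\mathbb C^\times$ be any countable subgroup not contained in the unit circle. Then $(\mathbb C;+,\cdot,\Gamma_H)$ is quasiminimal. If $H$ is divisible, it is $L_{\infty\omega}$-quasiminimal.*

For $H=2^{\mathbb Z}$, the group $\Gamma_H$ is a closed analytic curve in $\mathbb C\times\mathbb C^\times$. Its identity component is the graph of $\exp$, which equals $\bigcap_N N\Gamma_H$. So the graph of $\exp$ is a countable intersection of sets definable in one quasiminimal structure.

The second theorem needs no blurring. Let $0<|q|<1$, and let $\phi:\mathbb C^\times\to E=\mathbb C^\times/q^{\mathbb Z}$ be the Tate uniformization, with $E$ in Weierstrass form.

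**Theorem B.** *If $E$ has no complex multiplication, then $(\mathbb C;+,\cdot,\phi)$ is $L_{\infty\omega}$-quasiminimal.*

The hypothesis excludes only countably many $q$. The structure defines every meromorphic function $g$ on $\mathbb C^\times$ with $g(qu)=g(u)$. It also defines the transcendental meromorphic function $f$ on $\mathbb C$ given by $f(e^z+e^{-z})=\wp(z)$, where $\wp$ has periods $2\pi i$ and $\log q$.

The third theorem shows that Wilkie's hypothesis never holds in the presence of $\exp$.

**Theorem C.** *No countable-language o-minimal expansion of the real field in which $\exp|_{[0,1]}$ and $\sin|_{[0,\pi]}$ are $\emptyset$-definable has the ACP. Hence, by [W, Theorem 2], exponential polynomials do not have the WACP.*

We do **not** prove Zilber's conjecture. It would follow from the $L_{\infty\omega}$ version of Theorem A for $H=2^{\mathbb Z}$.

The main new ingredient is an existence theorem, Theorem D below. In place of density, it uses an extremal filtration and a residue argument to find solutions near a boundary stratum. The deduction of quasiminimality follows the strategy of [BK], with derivations as in [K2].

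## 2. Forms and leaves

We treat two cases together.

- **(E)** $G=\mathbb G_a\times\mathbb G_m$, $\theta_1=dx$, $\theta_2=dy/y$, and $\Gamma=\Gamma_H$. Here $\Gamma^\circ$ is the graph of $\exp$, and we fix $q\in H$ with $|q|<1$.
- **(T)** $G=\mathbb G_m\times E$ with $\operatorname{End}E=\mathbb Z$, $\theta_1=dx/x$, and $\theta_2$ is the invariant form with $\phi^*\theta_2=\theta_1$. Here $\Gamma=\Gamma^\circ$ is the graph of $\phi$.

The invariant form $\omega=\theta_1-\theta_2$ vanishes on cosets of $\Gamma^\circ$. We write points of $G^n$ as $\gamma=(x,y)$ and put $\omega_j=\omega(\gamma_j)$. Integer matrices act on $G^n$, and we write this action additively. Varieties are irreducible, and td denotes transcendence degree.

A subvariety $V\subseteq G^n$ is

- *rotund* if $\dim MV\ge\operatorname{rk}M$ for all integer matrices $M$;
- *strongly rotund* if $\dim MV>\operatorname{rk}M$ for all $M\neq0$;
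- *simple* if $\dim V=n$ and $\dim MV>\operatorname{rk}M$ whenever $0<\operatorname{rk}M<n$;
- *$x$-free* if $m\cdot x$ is nonconstant on $V$ for every nonzero $m\in\mathbb Z^n$.

**Theorem D.** *Let $V\subseteq G^n$ be a rotund complex variety of dimension $n$. In case (T), assume also that $V$ is simple and $x$-free. Then $V\cap\Gamma^n$ is Zariski dense in $V$.*

We use the Ax–Schanuel theorem in the following form.

**Fact 1.** *Let $\Delta$ be a set of derivations of a field $R$, with $G$ and $\omega$ defined over the field of constants $C$. Suppose $\gamma\in G(R)^n$ satisfies $\omega_j(\partial)=0$ for all $j$ and all $\partial\in\Delta$, and $m\cdot x$ is nonconstant for all nonzero $m\in\mathbb Z^n$. Then every finite tuple $b$ containing the coordinates of $\gamma$ satisfies*
$$\operatorname{td}(b/C)\ge n+\operatorname{rk}(\partial b)_{\partial\in\Delta}.$$

For $b=\gamma$, case (E) is [Ax, Theorem 3]. In case (T), adjoin $z_j$ with $\partial z_j=\partial x_j/x_j$. Since $m\cdot y$ is constant exactly when $m\cdot x$ is, $\gamma$ lies in no constant coset of a proper algebraic subgroup of $\mathbb G_m^n\times E^n$. The semiabelian theorem [K1, Theorem 3.8] gives $\operatorname{td}(z,\gamma/C)\ge 2n+\operatorname{rk}(\partial\gamma)$, and we discard $z$. Passing from $\gamma$ to $b$ increases the transcendence degree at least as much as the rank.

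**Lemma 2.** *Let $X$ be a variety over an algebraically closed field $K$, let $\gamma:X\to G^n$ be a morphism, and let $V$ be the closure of its image.*

*(a) $V$ is rotund if and only if $\omega_1,\dots,\omega_n$ are linearly independent over $K(X)$.*

*(b) If $V$ is strongly rotund, there is a dense smooth affine open $X^\circ\subseteq X$ on which the $\omega_j$ are pointwise independent, and such that no nonzero prime ideal of $K[X^\circ]$ is stable under all vector fields in $\bigcap_j\ker\omega_j$.*

*Proof.* If the $\omega_j$ are independent, then $MV$ carries $\operatorname{rk}M$ independent $1$-forms, so $V$ is rotund.

Conversely, let $\xi_1,\dots,\xi_e$ be a basis of the $K$-derivations of $K(X)$ killed by all $\omega_j$. Thus $e\ge\dim X-n$. Let $C$ be their field of constants, and let $\mu$ be the rank of $\{m:m\cdot\gamma\in G(C)\}$. Fact 1, applied to $n-\mu$ suitable coordinates, gives
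$$\dim X\ge\operatorname{td}(C/K)+(n-\mu)+e.$$
Rotundity gives $\operatorname{td}(C/K)\ge\mu$. So $e=\dim X-n$, proving (a), and $\operatorname{td}(C/K)=\mu$. Strong rotundity then forces $\mu=0$ and $C=K$.

For (b), let $L\subseteq K(X)^n$ be spanned by the vectors $(\theta_1(x_j)(\xi_i))_j$ and all their iterated $\xi$-derivatives. The derivatives of the reduced echelon basis of $L$ lie in $L$ and have zero pivot entries, so they vanish. Hence $L$ is defined over $K$. Since $\mu=0$, it lies in no rational hyperplane.

Choose $X^\circ$ so that the $\xi_i$ and the $\omega_j$ are regular and pointwise independent, and finitely many of the above vectors span $L$ at every point. A stable prime ideal defines a subvariety $Y$ on which the $\xi_i$ induce derivations of rank $e$. If $m\cdot x$ were constant for these, then $m$ would annihilate $L$, so $m=0$. Fact 1 gives $\dim Y\ge n+e=\dim X$. ∎

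## 3. Splittings, residues and corners

### Splittings

Let $(x,y)$ be a generic point of a complex variety $V\subseteq G^n$. A *splitting* divides the indices into consecutive blocks of sizes $n_1,\dots,n_k\ge0$. Write $x^l,y^l$ for the coordinates in block $l$, with $y^0$ and $x^{k+1}$ empty. Put
$$F_l=\mathbb C(x^1,\dots,x^l,y^1,\dots,y^{l-1})^{\rm alg}.$$
For $0\le l\le k$, let $V_l$ be the locus of $(y^l,x^{l+1})$ over $F_l$. After extending scalars to $F_{k+1}$, the product
$$V^*=V_0\times\dots\times V_k\subseteq G^n$$
is a variety of dimension $\dim V$. Call the splitting *good* if $V^*$ is rotund.

For a rational subspace $C$, write $Cx$ for the family $m\cdot x$, where $m$ runs over the integer vectors of $C$. Consider the inequalities
$$\sum_{l=0}^k\operatorname{td}(C_ly^l,\,C_{l+1}x^{l+1}/F_l)\ \ge\ \sum_{l=1}^k\dim C_l\qquad\text{for all }C_l\subseteq\mathbb Q^{n_l}.\tag{1}$$

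**Lemma 3.** *(a) Let $(x,y)$ be any point of $G^n$. Let $F_0\subseteq\dots\subseteq F_k$ be any tower of algebraically closed fields such that $F_l$ contains the coordinates of $x^l$ and $y^{l-1}$. If (1) holds, then the locus of $(x,y)$ over $F_0$ is rotund.*

*(b) A splitting of $V$ is good if and only if (1) holds.*

*Proof.* (a) Let $B_l\subseteq\mathbb Q^n$ be spanned by the first $l$ blocks. Given $C\subseteq\mathbb Q^n$, let $C_l$ be the projection of $C\cap B_l$ to block $l$. The field $R_l=F_0((C\cap B_l)x,(C\cap B_{l-1})y)$ lies in $F_l$ for $l\le k$. Hence
$$\operatorname{td}(R_{l+1}/R_l)\ge\operatorname{td}(C_ly^l,C_{l+1}x^{l+1}/F_l).$$
Summing gives $\operatorname{td}(Cx,Cy/F_0)\ge\sum\dim C_l=\dim C$.

(b) Inequality (1) is the rotundity inequality of $V^*$ for $\bigoplus C_l$. For the converse, apply (a) to a generic point of $V^*$, with the tower generated by the successive factors. ∎

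The next argument is modelled on weight splitting in matroid intersection.

**Lemma 4.** *Let $V$ be rotund of dimension $n\ge1$. After applying an element of $\mathrm{GL}_n(\mathbb Z)$, it has a good splitting with $n_k>0$ such that either $k=1$ or $\dim V_k>0$.*

*Proof.* Consider increasing filtrations $(B_l)_{l\in\mathbb Z}$ of $\mathbb Q^n$, equal to $0$ for $l\ll0$ and to $\mathbb Q^n$ for $l\gg0$. Put
$$\Phi(B)=\sum_l\bigl(\operatorname{td}(B_lx,B_{l-1}y/\mathbb C)-\dim B_l\bigr).$$
This is a finite sum of integers. Rotundity gives $\Phi(B)\ge\sum_l(\dim B_{l-1}-\dim B_l)=-n$. Choose a minimizer, indexed so that $B_0=0$ and $B_k=\mathbb Q^n$, with $k$ as small as possible. A basis of $\mathbb Z^n$ adapted to it gives a splitting with $n_k>0$.

Given subspaces $C_l\subseteq B_l/B_{l-1}$, let $B'_l$ be the preimage of $C_{l+1}$ in $B_{l+1}$. Then $\Phi(B')-\Phi(B)$ is the left side of (1) minus the right side. So the splitting is good.

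Now take $C_k=\mathbb Q^{n_k}$ and all other $C_l=0$. The difference is
$$\operatorname{td}(x^k/F_{k-1})+\dim V_k-n_k\le\dim V_k.$$
If $k\ge2$ and $\dim V_k=0$, then $B'$ is a shorter minimizer, a contradiction. ∎

### Residues

Let $Y\subseteq\mathbb G_m^h\times A$ have dimension $d$, where $A$ is an abelian variety, possibly zero, over an algebraically closed field of characteristic zero. Choose a smooth projective model $\overline Y$ of $Y$ that maps to $(\mathbb P^1)^h\times A$, with the zeros and poles of the torus coordinates $u_j$ contained in a simple normal crossings boundary. Let $U_r$ be the linear span of the $d$-forms
$$d\log u_{j_1}\wedge\dots\wedge d\log u_{j_r}\wedge\eta$$
on $Y$, where $\eta$ is an invariant $(d-r)$-form on $A$.

**Lemma 5.** *For $r\ge1$, every nonzero $\mu\in U_r$ has nonzero residue along some boundary stratum of codimension $r$.*

*Proof.* By the Lefschetz principle we work over $\mathbb C$. We use the mixed Hodge structure on $H^d$ of the complement of the boundary [De, §3.2]. Global logarithmic $d$-forms inject into its Hodge subspace $\mathsf F^d$. Each class $[d\log u_j]$ lies in $\mathsf F^1\cap\overline{\mathsf F}{}^1$, so $[\mu]\in\mathsf F^d\cap\overline{\mathsf F}{}^r$.

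Locally, each term of $\mu$ has at most $r$ logarithmic factors. If all $r$-fold residues vanish, then $[\mu]$ lies in the weight subspace $\mathsf W_{d+r-1}$. But $\mathsf F^d\cap\overline{\mathsf F}{}^r\cap\mathsf W_{d+r-1}=0$ in any mixed Hodge structure. ∎

### Corners

A *corner* consists of a smooth affine complex variety $X$, regular functions $s_1,\dots,s_r$, and a morphism $\gamma':X\to G^{n'}$, such that:

- $D=\{s=0\}$ is nonempty and irreducible;
- $ds_1,\dots,ds_r,\omega(\gamma'_1),\dots,\omega(\gamma'_{n'})$ form a basis of every cotangent space.

Through each $p\in D$ passes a local leaf $\Lambda_p$ of the closed forms $\omega(\gamma'_j)$. It is a polydisc with coordinates $s$. If $\gamma'(p)\in\Gamma^{n'}$, then $\gamma'(\Lambda_p)\subseteq\Gamma^{n'}$.

**Lemma 6.** *(a) If $X'\subseteq X$ is dense and Zariski open, then $\Lambda_p$ meets $X'$ for all $p$ in a dense Zariski open subset of $D$.*

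*(b) Let $f_i=u_i(s)\prod_js_j^{M_{ij}}$ for $1\le i\le r$, where the $u_i$ are holomorphic units at $0\in\mathbb C^r$ and $M$ is an integer matrix with $\det M\ne0$. Then no nonzero holomorphic germ at $0$ vanishes on $\{s:f_1(s),\dots,f_r(s)\in q^{\mathbb Z}\}$.*

*Proof.* (a) Take a regular function $g\ne0$ vanishing off $X'$. Let $\xi_i$ be the regular vector fields tangent to the leaves and dual to the $ds_i$. The leaves through $D$ fill an open set, so some iterated $\xi$-derivative of $g$, possibly $g$ itself, is not identically zero on $D$. Take $p$ where it is nonzero.

(b) In the local coordinates $\tilde s_j=s_j\exp\bigl(\sum_i(M^{-1})_{ji}\log u_i\bigr)$ we have $f_i=\prod_j\tilde s_j^{M_{ij}}$. So the set contains $\tilde s=(q^{N_1},\dots,q^{N_r})$ for all large integers $N_1,\dots,N_r$. Apply the identity theorem one variable at a time. ∎

## 4. Proof of Theorem D

Fix a dense Zariski open $V^\circ\subseteq V$. We find a point of $V^\circ\cap\Gamma^n$ by induction on $n$; the case $n=0$ is trivial. For a good splitting, the top-degree form $\Omega=\omega_1\wedge\dots\wedge\omega_n$ is nonzero on $V^*$ by Lemma 2(a).

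### Case (E)

Take the splitting of Lemma 4 and put $r=\dim V_k$.

Suppose $r=0$. Then $k=1$ and $V$ projects dominantly to $\mathbb G_a^n$. Every such variety meets the graph of $\exp$, by Brownawell and Masser [BM, Proposition 2] (see also [AKM]). To avoid the zeros of a regular function $g\ne0$ on $V$, apply this theorem after adding a free coordinate $x_{n+1}$ and the equation $y_{n+1}=g$.

Suppose $r>0$, and put $P=V_0\times\dots\times V_{k-1}$. Write $\Omega=\sum\eta_i\wedge\mu_i$, where the $\eta_i$ are linearly independent top-degree forms on $P$ and the $\mu_i$ lie in the space $U_r$ of $V_k\subseteq\mathbb G_m^{n_k}$. Lemma 5 gives a zero-dimensional stratum $S$ of $\overline V_k$ with $\operatorname{Res}_S\Omega\ne0$.

The orders of the coordinates $y^k$ along the $r$ divisors through $S$ therefore form a matrix of rank $r$. Change basis within the last block so that $\gamma=(\gamma',\gamma^\sharp)$, where $y^\sharp$ has an $r\times r$ order matrix $M$ with $\det M\neq0$, and the other coordinates of $y^k$ are units at $S$. Then
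$$\operatorname{Res}_S\Omega=\pm\det M\cdot\omega_1\wedge\dots\wedge\omega_{n-r}\quad\text{on }P\times S.$$
So $\gamma'(P\times S)$ has rotund closure.

Let $\bar\gamma'$ be obtained from $\gamma'$ by replacing those units by their values at $S$, which lie in $F_k$. The rotundity just proved gives (1) for $\bar\gamma'$ and the original tower $(F_l)$. By Lemma 3(a), the complex locus $V'$ of $\bar\gamma'$ is rotund. Its dimension is $n-r$, because $\operatorname{td}(F_k/\mathbb C)=n-r$.

The model $\overline V_k$ and its strata are defined over a finite extension of $\mathbb C(x,y^1,\dots,y^{k-1})$. So $\overline V_k$ and $S$ spread out to complex varieties $X\supseteq D$ of dimensions $n$ and $n-r$. There is a dominant rational map $X\dashrightarrow V$, and $\gamma'|_D$ dominates $V'$. By Lemma 2(a), shrinking $X$ around the generic point of $D$ gives a corner, with the $s_i$ defining the $r$ divisors.

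By induction and Lemma 6(a), there is $p\in D$ such that $\gamma'(p)\in\Gamma^{n-r}$ and $\Lambda_p$ meets the preimage of $V^\circ$. On $\Lambda_p$ the functions $x^\sharp_i$ are holomorphic, so Lemma 6(b) applies to $f_i=y_i^\sharp e^{-x_i^\sharp}$. It gives a point of $\Lambda_p$ mapping into $V^\circ\cap\Gamma^n$.

### Case (T)

By Lemma 4, it suffices to prove the following statement by induction on $n$.

> Let $V\subseteq G^n$ be $x$-free of dimension $n$. Suppose it has a good splitting for which the locus of $\gamma'=(x^l,y^l)_{l<k}$ is strongly rotund. Then $V\cap\Gamma^n$ is Zariski dense in $V$.

Put $n'=n-n_k$ and $r=\operatorname{td}(F_k/\mathbb C)-n'$, so that $\dim V_k=n_k-r$. We have $r>0$, by strong rotundity if $n'>0$ and by $x$-freeness if $n'=0$.

*Step 1: a stratum.* Put $P=V_0\times\dots\times V_{k-2}$ and expand $\Omega$ on $P\times V_{k-1}\times V_k$. A nonzero term has top degree on each factor. Among the indices of the last block it thus has $n_k-r$ factors $\theta_2(y_j)$ and exactly $r$ factors $d\log x_j$. Its $V_{k-1}$-part therefore lies in the space $U_r$ of $V_{k-1}\subseteq\mathbb G_m^{n_k}\times E^{n_{k-1}}$. As before, Lemma 5 gives a stratum $S\subseteq\overline V_{k-1}$ of codimension $r$ with $\operatorname{Res}_S\Omega\ne0$.

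Change basis within the last block so that $\gamma=(\gamma',\gamma^\flat,\gamma^\sharp)$, where $x^\flat$ consists of units at the generic point of $S$, and $x^\sharp$ has an $r\times r$ order matrix $M$ with $\det M\ne0$. Then
$$\operatorname{Res}_S\Omega=\pm\det M\cdot\omega_1\wedge\dots\wedge\omega_{n'}\wedge\bigwedge_j\theta_2(y_j^\flat)\quad\text{on }P\times S\times V_k.$$
Hence $\gamma'(P\times S)$ has rotund closure, $y^\flat$ is generic in $E^{n_k-r}$ over $F_k$, and $y^\sharp$ is algebraic over $F_k(y^\flat)$.

*Step 2: a Zariski dense leaf.* Let $V'$ be the complex locus of $\gamma'$ after replacing $y^{k-1}$ by its value at the generic point of $S$. With its $k-1$ blocks, $(V')^*$ is the closure of $\gamma'(P\times S)$. So this splitting is good, and $\dim V'=n'$ because $\dim(P\times S)=n'$. All other coordinates of $\gamma'$ are unchanged, so $V'$ satisfies the inductive hypotheses.

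Spread out $\overline V_{k-1}$ and $S$ to a corner $X\supseteq D$, as in case (E). Now $\mathbb C(X)\subseteq F_k$ is a finite extension of $\mathbb C(x,y^1,\dots,y^{k-1})$, and $\gamma'|_D$ dominates $V'$. The closure of $\gamma'(X)$ is strongly rotund; let $X^\circ$ be given by Lemma 2(b).

By induction and Lemma 6(a), choose $p\in D$ such that $\gamma'(p)\in\Gamma^{n'}$ and $\Lambda=\Lambda_p$ meets $X^\circ$. The ideal of $\Lambda\cap X^\circ$ is prime and stable under vector fields tangent to the leaves. So $\Lambda$ is Zariski dense in $X$. In particular, $m\cdot x$ is nonconstant on $\Lambda$ for every $m\neq0$.

*Step 3: the coordinates $y^\flat$.* Define
$$\iota:\Lambda\to X\times E^{n_k-r},\qquad\iota(s)=\bigl(s,\phi(x^\flat(s))\bigr).$$
Apply Fact 1, in the field of meromorphic functions on $\Lambda$, to the $n-r$ points given by $\gamma'$ and $(x^\flat,\phi(x^\flat))$. It shows that the Zariski closure of $\iota(\Lambda)$ has dimension at least $(n-r)+r=n$. So $\iota(\Lambda)$ is Zariski dense.

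*Step 4: the coordinates $y^\sharp$.* There is a dense Zariski open $O\subseteq X\times E^{n_k-r}$ over which the algebraic function $y^\sharp$ defines a finite étale cover $\widetilde O\subseteq O\times E^r$ mapping into $V^\circ$. By Step 3, there is a nonzero holomorphic germ $f$ at $s=0$ such that $f(s)\ne0$ implies $\iota(s)\in O$.

Choose linearly independent positive integer vectors $a_1,\dots,a_r$ in the interior of the normal cone at a vertex of the Newton polyhedron of $f$. The substitution $s_j=\prod_it_i^{a_{ij}}$ turns $f$ into a monomial times a unit. So $\iota$ maps a product of small punctured $t$-discs into $O$. After replacing each $t_i$ by a power, this map lifts to $\widetilde O$.

The graph of the resulting map $y^\sharp(t)$ is a component of the pullback of $\widetilde O$. Its closure over the full polydisc is therefore analytic, so $y^\sharp(t)$ is meromorphic there. A meromorphic map from a manifold to a compact complex torus is holomorphic. Hence $y^\sharp_i(t)=\phi(g_i(t))$ for holomorphic units $g_i$.

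Lemma 6(b) applies to the functions $x_i^\sharp(t)/g_i(t)$. It gives $t$, with nonzero coordinates, at which they all lie in $q^{\mathbb Z}=\ker\phi$. The corresponding point lies in $V^\circ\cap\Gamma^n$. ∎

## 5. Proof of Theorems A and B

For the $L_{\infty\omega}$ statements let $F=\mathbb C$; in these cases $\Gamma$ is divisible. For the first-order statement of Theorem A, let $F$ be a nonprincipal ultrapower of $\mathbb C$ over $\mathbb N$, and let $\Gamma,\Gamma^\circ$ denote the corresponding ultrapowers. Case (E) of Theorem D holds in this $F$, because Lemma 2(a) makes rotundity a first-order condition in families.

Fix a countable algebraically closed $K_0\subseteq\mathbb C$ containing the given parameters, over which $G$ and $\omega$ are defined. Let $\mathcal D$ be the $F$-space of $K_0$-derivations of $F$ killed by $\omega(\gamma)$ for all $\gamma\in\Gamma$. Its field of constants $K$ is algebraically closed. For a tuple $b$ put $d(b)=\operatorname{rk}(\partial b)_{\partial\in\mathcal D}$. Note that $\Gamma=\Gamma^\circ+\Gamma(K)$, since $(0,h)\in\Gamma$ implies $h\in K$ in case (E).

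**Lemma 7.** *The set $K\cap\mathbb C$ is countable, and $d$ is unbounded.*

*Proof.* First let $F=\mathbb C$. If $c\in K$, then in $\Omega_{\mathbb C/K_0}$ the form $dc$ is a linear combination of $\omega_1,\dots,\omega_n$ for some $\gamma\in\Gamma^n$. Such a relation then holds on a smooth Zariski open subset $Y$, defined over $K_0$, of the locus of $(c,\gamma)$. The set $Y\cap(\mathbb C\times\Gamma^n)$ is a countable union of connected complex manifolds, and the first coordinate is constant on each. There are countably many possible $Y$, so $K$ is countable.

Repeating this with $K_0$ successively enlarged gives $c_i\in\mathbb C$ and $\partial_i\in\mathcal D$ with $\partial_ic_i\ne0$ and $\partial_ic_j=0$ for $j<i$. So $d$ is unbounded. Both statements pass to the ultrapower, because ultrapowers of these derivations belong to its space $\mathcal D$. ∎

Call $\alpha\in\Gamma^a$ *independent* if $m\cdot\alpha\notin G(K)$ for all $m\ne0$. This depends only on the $x$-coordinates of $\alpha$. For independent $\alpha$, put $\delta(\alpha)=\operatorname{td}(\alpha/K)-a$. Fact 1 gives
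$$\delta(\alpha)\ge d(\alpha).\tag{2}$$
Applying (2) to the tuples $M\alpha$ shows that the locus of $\alpha$ over $K$ is strongly rotund. Call an independent $\alpha$ *strong* if $\delta(\alpha,\beta)\ge\delta(\alpha)$ for all independent $(\alpha,\beta)$.

**Lemma 8.** *An independent tuple $\alpha$ is strong if and only if $d(\alpha)=\delta(\alpha)$.*

*Proof.* Sufficiency follows from (2). Suppose $\alpha$ is strong, and extend it to a maximal independent family $(\alpha,(\beta_i)_{i\in I})$. Each finite part of $(\beta_i)$ has rotund locus over $K(\alpha)^{\rm alg}$. By Lemma 2(a), the $\omega(\beta_i)$ are linearly independent in $\Omega_{F/K(\alpha)}$.

Thus every $K$-derivation $K(\alpha)\to F$ killed by the $\omega(\alpha_j)$ extends to a derivation of $F$ killed also by the $\omega(\beta_i)$. Since $\omega$ is additive, this extension lies in $\mathcal D$. Hence $d(\alpha)\ge\delta(\alpha)$. ∎

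A *chain* is a sequence $\boldsymbol\alpha=(\alpha_N)_{N\ge1}$ in $\Gamma^a$ with $N'\alpha_{NN'}=\alpha_N$. We write $\alpha=\alpha_1$. Every tuple from the divisible group $\Gamma^\circ$ starts a chain. Write $\boldsymbol\alpha\sim\boldsymbol\alpha'$ if $\alpha$ and $\alpha'$ are strong and $\alpha_N\mapsto\alpha'_N$ defines a $K$-isomorphism $\sigma:K(\boldsymbol\alpha)\to K(\boldsymbol\alpha')$.

If $\gamma\in\Gamma$ and $(\alpha,\gamma)$ is dependent, then
$$\gamma\in m\cdot\alpha_N+\Gamma(K)\quad\text{for some }m,N.\tag{3}$$
By strongness, this applies to every $\gamma\in\Gamma$ with coordinates in $K(\boldsymbol\alpha)$. So $\sigma$ and $\sigma^{-1}$ preserve $\Gamma$. We show that these maps form a back-and-forth system. Assume $\boldsymbol\alpha\sim\boldsymbol\alpha'$.

**Claim 1.** *If $\boldsymbol\beta,\boldsymbol\beta'$ are chains in $\Gamma$ with $d(\alpha,\beta)>d(\alpha)$ and $d(\alpha',\beta')>d(\alpha')$, then $(\boldsymbol\alpha,\boldsymbol\beta)\sim(\boldsymbol\alpha',\boldsymbol\beta')$.*

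*Proof.* The tuple $(\alpha,\beta)$ is independent by (3), and
$$\delta(\alpha)+1\ge\delta(\alpha,\beta)\ge d(\alpha,\beta)\ge\delta(\alpha)+1.$$
So it is strong, and each $\beta_N$ is generic in $G$ over $K(\boldsymbol\alpha)$. The same holds for the primed tuples. ∎

**Claim 2.** *If $\boldsymbol\beta$ is a chain in $\Gamma^n$ with $(\alpha,\beta)$ independent and $\delta(\alpha,\beta)=\delta(\alpha)$, then $(\boldsymbol\alpha,\boldsymbol\beta)\sim(\boldsymbol\alpha',\boldsymbol\beta')$ for some $\boldsymbol\beta'$.*

*Proof.* It suffices to extend the field isomorphism, since an independent extension of a strong tuple with the same $\delta$ is strong. Extend $\sigma$ to algebraic closures. The locus $W_N$ of $\beta_N$ over $K(\alpha)^{\rm alg}$ is rotund of dimension $n$. If $W_1$ is not simple, a change of basis splits the extension into two shorter ones of the same kind. By induction on $n$, we may assume that $W_1$, and hence each $W_N$, is simple.

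Suppose we are in case (T) and $W_1$ is not $x$-free. Simplicity forces $n=1$, so $\beta_N=(x_N,y_N)$ with $x_N$ algebraic and $y_N$ generic over $K(\alpha)$. Put $\beta'_N=(\sigma x_N,\phi(\sigma x_N))$. Then $(\alpha',\beta')$ is independent, so strongness of $\alpha'$ makes $\phi(\sigma x_N)$ generic over $K(\alpha')$. This gives the required isomorphism.

In all other cases Theorem D applies to each $W_N^\sigma$. Let $X_N$ be the locus of $(\alpha_N,\beta_N)$ over $K$, and take $X^\circ\subseteq X_1$ as in Lemma 2(b).

*Every point $p=(\alpha',b)\in X^\circ$ with $b\in\Gamma^n$ is generic in $X_1$ over $K$.* Indeed, the tangent vectors $\partial p$, for $\partial\in\mathcal D$, lie in $\bigcap\ker\omega_j$, which has dimension $\delta(\alpha)$. They fill this space, because $d(p)\ge d(\alpha')=\delta(\alpha)$. So if $g\in K[X^\circ]$ vanishes at $p$ and $\xi$ is a vector field in $\bigcap\ker\omega_j$, then $(\xi g)(p)=\partial(g(p))=0$ for a suitable $\partial$. The ideal of $p$ is therefore stable, and so it is zero.

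It now suffices to find a chain $\boldsymbol\beta'$ with
$$(\alpha',\beta')\in X^\circ\quad\text{and}\quad(\alpha'_N,\beta'_N)\in X_N\text{ for all }N,\tag{4}$$
since then each $(\alpha'_N,\beta'_N)$ is generic in $X_N$ by dimension. For each single $N$, Theorem D for $W_N^\sigma$ gives $b\in\Gamma^n$ with
$$(\alpha',Nb)\in X^\circ\quad\text{and}\quad(\alpha'_N,b)\in X_N.\tag{5}$$
In the ultrapower, (4) follows by $\aleph_1$-saturation.

For $F=\mathbb C$ we use the following theorem [BGH]. If a subvariety $Y$ of a semiabelian variety lies in no coset of a proper algebraic subgroup, then the number of components of $[N]^{-1}Y$ is bounded independently of $N$.

By independence, this applies to $X_1$ in case (T). In case (E) it applies to the projection of $X_1$ to the torus. Multiplying that bound by the number of geometric components of the generic fibre gives a bound for $X_1$.

Choose $N_0$ maximizing the number of components of $[N_0]^{-1}X_1$. Then $[N]^{-1}X_{N_0}$ is irreducible for every $N$, so it equals $X_{NN_0}$. Take $b$ as in (5) for $N_0$. As $\Gamma$ is divisible, there is a chain with $\beta'_{N_0}=b$, and any such chain satisfies (4). ∎

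Now let $c\in F^\times$, and take $\gamma\in\Gamma^\circ$ with $x$-coordinate $c$. If $(\alpha,\gamma)$ is dependent, then $c\in K(\boldsymbol\alpha)$ by (3). Otherwise, choose an independent $(\alpha,\gamma,\beta)$ with $\delta$ minimal. We may take $\beta$ from $\Gamma^\circ$.

- If the minimum is $\delta(\alpha)$, Claim 2 extends $\sigma$ to $c$.
- Otherwise $(\alpha,\gamma)$ is strong, and $d(\alpha,\gamma)=d(\alpha)+1$ by Lemma 8. Since $d$ is unbounded, Claim 1 extends $\sigma$ to $c$.

By symmetry we have a back-and-forth system. By Claim 1 for empty chains, any two elements of $F\setminus K$ are matched by one of its maps. By Karp's theorem, they satisfy the same $L_{\infty\omega}$-formulas over $K_0$ in $(F;+,\cdot,\Gamma)$. Since $K\cap\mathbb C$ is countable, Theorems A and B follow, using Łoś's theorem in the ultrapower case. ∎

## 6. Proof of Theorem C

Let $\widetilde{\mathbb R}$ be as in the theorem, with definable closure dcl. A complex tuple is *generic* if no coordinate is the value of a $\emptyset$-definable holomorphic function at other coordinates. The ACP implies that every $\emptyset$-definable holomorphic germ continues analytically along every closed segment of generic points [W, Definition 1].

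We encode a real number $a$ in three parameters, from which an elementary function recovers it as a very rapid limit. Similar encodings are used to construct universal differential equations [BP].

**The parameters.** Put $\nu(s)=\exp(\exp(s^2))$ and choose $a\in(0,1)\setminus\operatorname{dcl}(\emptyset)$. For $j=0,1,2$, consider the $\alpha_j\in[0,1]$ such that
$$\operatorname{dist}\bigl(\alpha_j\nu(k),\ \arccos a+2\pi\mathbb Z\bigr)\le\frac{20\,\nu(k)}{\nu(k+3)}\quad\text{for all }k\ge3,\ k\equiv j\ (\mathrm{mod}\ 3).\tag{6}$$
The condition for $k$ defines intervals of length $40/\nu(k+3)$, spaced $2\pi/\nu(k)$ apart. Each contains two disjoint intervals of the condition for $k+3$. So (6) has uncountably many solutions, and we can choose them so that $a,\alpha_0,\alpha_1,\alpha_2$ are dcl-independent.

For every real $\tau$, the point $(\alpha_0,\alpha_1,\alpha_2,\tau+ia)$ is then generic. Indeed, the $\alpha_j$ are independent, and the imaginary part $a$ of the last coordinate is not in $\operatorname{dcl}(\alpha_0,\alpha_1,\alpha_2)$. Genericity follows because local definability is a pregeometry [W].

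**The function.** Put $S=\nu(s+1)$, $\vartheta_j=2\pi(s-j)/3$ and $c_j=\cos\vartheta_j$. Using the principal branch of $\arcsin$, define
$$u_j=(1-e^{-Sc_j^2})\sin\vartheta_j,\qquad r_j=s-\frac3{2\pi}\arcsin u_j,$$
$$A(s)=\frac{\sum_je^{Sc_j}\cos(\alpha_j\nu(r_j))}{\sum_je^{Sc_j}}.$$
Let $\sigma$ be real and large, and put $T=\nu(\sigma+1)$. Call a quantity *negligible* if it is $O(T^{-M})$ for every fixed $M$.

**Real estimate.** At $s=\sigma$ we have $\max_jc_j\ge1/2$. So the terms with $c_j<1/4$ have relative weight at most $e^{-T/4}$.

If $c_j\ge1/4$, there is an integer $k\equiv j\pmod3$ with $|k-\sigma|<3/4$, and $r_j=k+O(e^{-T/16})$. Since $\nu'\le T$ on $[\sigma-3/4,\sigma+3/4]$, the difference $\nu(r_j)-\nu(k)$ is negligible. So is $\nu(k)/\nu(k+3)\le T/\nu(\sigma+2)$. By (6), $A(\sigma)-a$ is negligible.

**Complex estimate.** At $s=\sigma$ we have $|r_j-\sigma|\le3/4$ and $|u_j|\le1-1/(2T)$. For the second bound, separate the cases $c_j^2\ge1/T$ and $c_j^2<1/T$.

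On the disc $|s-\sigma|\le T^{-10}$ we have $S=T(1+o(1))$ and $|S'|\le T^2$. So $Sc_j$, $Sc_j^2$ and $u_j$ vary by $O(T^{-8})$. Consequently $r_j$ is holomorphic there and varies by $O(T^{-7})$, and $\nu(r_j)$ varies by $O(T^{-6})$. Thus $A$ is holomorphic on the disc, with $|A|\le2$.

The function $A-a$ is negligible on the real diameter. By the two-constants theorem, it is negligible on the concentric disc of half the radius.

**The singularity.** Put $g(s)=1/s+iA(s)$. By Rouché's theorem, the equation $g(s)=1/\sigma+ia$ has exactly one root $s(\sigma)$ in the smaller disc, and this root is simple. The difference $s(\sigma)-\sigma$ is negligible. Hence $s(\sigma)$ is continuous for $\sigma\ge\sigma_0$, with $\sigma_0$ large, and tends to infinity.

Now regard the $\alpha_j$ as complex variables. Solving $g(s)=t$ near $s(\sigma_0)$ gives a holomorphic germ $s=\Psi(\alpha,t)$ at $(\alpha,1/\sigma_0+ia)$. It is $\emptyset$-definable on a small rational polydisc, since $g$ is built from $\exp$ and a branch of $\arcsin$.

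The closed segment
$$\{(\alpha_0,\alpha_1,\alpha_2,\tau+ia):0\le\tau\le1/\sigma_0\}$$
consists of generic points. The continuation of $\Psi$ along it has the value $s(1/\tau)$, which is unbounded as $\tau\to0$. So the ACP fails. ∎
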